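# The ordering of the three towers: $L=1$ baryons in large $N_c$ QCD with heavy quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large $N_c$ the nonstrange $L=1$ baryons form three towers with masses $M_{0,1,2}$. Symmetry does not order these masses, which leaves four possible assignments of states to towers, and five more unknown coefficients appear at order $1/N_c$. We remove both ambiguities in QCD with two degenerate heavy flavors, at leading order in the coupling. All seven spin-dependent coefficients of the mass operator through $O(1/N_c)$ are given by three mean field integrals, whose ratios we bound analytically. The towers are ordered as $M_0<M_1<M_2$, with $14/25<(M_2-M_1)/(M_1-M_0)<26/25$. The $1/N_c$ splittings within the towers and the corrections to the mixing angles are fixed by the tower masses and the ground state hyperfine splitting. We also show that configuration mixing is negligible in this limit.

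## I. Introduction

The lowest negative parity baryons are the simplest baryons in which spin-orbit and tensor forces between quarks can be studied. The $1/N_c$ expansion [1,2] describes them without reference to a model [3–5]. At leading order the nonstrange states fill three towers $T=0,1,2$ of the contracted $SU(4)$ symmetry, and their mixing angles are pure numbers [4,6,7].

The symmetry does not say which tower is lightest. Pirjol and Schat [6] showed that this leads to four possible assignments of the $N^*$ states to towers. Their leading order fit excluded one of them. At order $1/N_c$ they found a continuous family of acceptable mass operators, and they remarked that a calculation of the two leading spin-dependent coefficients would decide the assignment.

Later work has followed two lines. A global fit to masses, decays and photocouplings favors mixing angles close to those of the quark model [8]. It finds acceptable $\chi^2$ for all four identifications of the states, and chooses among them by naturalness and quark model criteria. The second line matches quark interactions onto the $1/N_c$ operators, keeping the orbital integrals as free parameters [9–11]. For gluon exchange it gave a vanishing leading tensor coefficient, up to a class of operators that exists only for $N_c>3$ [10]. To our knowledge the order of the towers has not been derived from QCD in any regime.

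In this paper we derive it for heavy quarks. In this regime the forces are known and Witten's Hartree picture [1] becomes a controlled calculation, which has been used for ground state baryons in [12,13]. We obtain all the spin-dependent coefficients through $O(1/N_c)$, Eq. (19), in terms of three integrals obeying the inequalities (10). A single assignment survives, the one called #2 in [6], and the five subleading coefficients obey five parameter-free relations. The leading tensor coefficient is positive and comparable to the spin-orbit one. We do not claim that the same ordering holds at the physical $u,d$ masses.

## II. Formalism

We use the operator basis of [5], normalized as in [6]. The excited quark has orbital angular momentum $l$, spin $s$ and isospin $t$, with $g^{ia}=s^it^a$. The generators of the symmetric core are $S_c$, $I_c$ and $G_c$, and $l^{(2)ij}=\frac12\{l^i,l^j\}-\frac13 l^2\delta^{ij}$. For spins and isospins of order one, the mass operator through $O(1/N_c)$ is $\sum_k C_k\mathcal O_k$, with

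$$
\begin{aligned}
&\mathcal O_1=N_c\mathbf 1,\qquad \mathcal O_2=l\cdot s,\qquad \mathcal O_3=\frac3{N_c}\,l^{(2)}gG_c,\qquad \mathcal O_4=l\cdot s+\frac{4\,l\,t\,G_c}{N_c+1},\\
&\mathcal O_5=\frac{l\cdot S_c}{N_c},\qquad \mathcal O_6=\frac{S_c^2}{N_c},\qquad \mathcal O_7=\frac{s\cdot S_c}{N_c},\qquad \mathcal O_8=\frac{l^{(2)}sS_c}{N_c}.
\end{aligned}\tag{1}
$$

From now on $C_k$ denotes the large $N_c$ value of each coefficient. Apart from a common constant, the tower masses are [6,7]

$$
M_0=-C_2-\tfrac58C_3,\qquad M_1=-\tfrac12C_2+\tfrac5{16}C_3,\qquad M_2=\tfrac12C_2-\tfrac1{16}C_3 .\tag{2}
$$

Levels with the same quantum numbers do not cross as $N_c$ is varied. Each assignment therefore corresponds to an ordering of the towers, as shown in Table 1.

| Assignment | #1 | #2 | #3 | #4 |
|---|---|---|---|---|
| Ordering | $M_1<M_0,M_2$ | $M_0<M_1<M_2$ | $M_1>M_0,M_2$ | $M_2<M_1<M_0$ |

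*Table 1. The four assignments of Ref. [6].*

Consider two flavors of mass $m$. Let $\lambda=\frac12(N_c+1)\alpha_s$, with $\alpha_s$ taken at the inverse size of the baryon. We assume $m\lambda^2\gg\Lambda_{\rm QCD}$, so that $\lambda$ is small. On color singlet states the leading Hamiltonian is

$$
H_0=\sum_a\frac{p_a^2}{2m}-\frac{\lambda}{N_c}\sum_{a<b}\frac1{r_{ab}},\qquad \vec r_{ab}=\vec x_a-\vec x_b .\tag{3}
$$

Spin dependence begins at order $m\lambda^4$ with the Breit–Fermi interaction [14,15],

$$
H_{\rm spin}=\sum_{a<b}u^{ij}(\vec r_{ab})\,s_a^is_b^j+\sum_{a\ne b}\vec s_a\cdot\vec F_{ab},\tag{4}
$$

$$
u^{ij}(\vec r)=\frac{\lambda}{N_cm^2}\left(\partial_i\partial_j-\delta_{ij}\nabla^2\right)\frac1r,\qquad
\vec F_{ab}=\frac{\lambda}{2N_cm^2}\,\frac{\vec r_{ab}\times(\vec p_a-2\vec p_b)}{r_{ab}^3}.\tag{5}
$$

The kernel $u^{ij}$ contains both the contact and the tensor force. Time reversal forbids a spin-dependent potential at order $1/m$. At order $1/m^2$, everything beyond one-gluon exchange costs a further power of $\lambda$, including many-quark forces. Spin-independent corrections shift the multiplet as a whole and change the wave functions at relative order $\lambda$. First order perturbation theory in (4) thus gives the QCD splittings up to relative corrections $O(\lambda)$, apart from logarithms.

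At large $N_c$ almost all quarks occupy one normalized orbital $\phi$, which minimizes the Hartree energy and satisfies

$$
h\phi=\epsilon_0\phi,\qquad h=\frac{p^2}{2m}+V,\qquad V(\vec x)=-\lambda\int d^3y\,\frac{\rho(\vec y)}{|\vec x-\vec y|},\qquad \rho=\phi^2.\tag{6}
$$

The minimizer is unique up to a translation and a phase, and is positive and radial [16].

Suppose that a fixed number of quarks is singled out, and call the others spectators. Each selected quark couples to the fluctuations of the spectators with strength $O(N_c^{-1/2})$. At leading order it therefore moves in the potential $V$, centered on the spectators' center of mass. The spectators remain in their rotationally invariant ground state $\Omega$. This is the standard large $N_c$ counting [1], and we use it in the usual way, as an asymptotic expansion.

The multiplet of interest has permutation symmetry $[N_c-1,1]$. One quark occupies the lowest $P$-wave eigenstate $\psi$ of $h$, with energy $\epsilon_1$. Appendix B shows that every other negative parity level of $H_0$ lies higher, by an amount of order $m\lambda^2$. Configuration mixing is therefore suppressed by $\lambda^2$.

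We next reduce (4) to core and excited quark operators. The following is a short form of the permutation group argument of [10], and it keeps all the structures present for $N_c\ge4$.

Let $\Psi_a$ be the exact orbital eigenfunction in this multiplet that is symmetric in all quarks except $a$. It is normalized by $\langle\Psi_a|\Psi_b\rangle=\delta_{ab}-1/N_c$. We suppress the magnetic quantum number, in which all orbital matrix elements are $3\times3$ matrices. Let $\chi_a$ be the normalized spin-flavor state of [5] with quark $a$ excited. Mixed symmetry means that $\sum_a\chi_a=0$, and the normalized baryon state is $N_c^{-1/2}\sum_a\Psi_a\chi_a$.

By symmetry, the matrix $u_{ab}=\langle\Psi_a|u(\vec r_{12})|\Psi_b\rangle$ has six different entries: $u_{11},u_{12},u_{13},u_{31},u_{33},u_{34}$. Since $\sum_a\chi_a=0$, we may subtract from it any matrix of the form $\alpha_a+\alpha'_b$. We use this freedom to remove $u_{13}$, $u_{31}$ and $u_{34}$. The same step applies to $\vec F_1=\sum_b\vec F_{1b}$, whose matrix has five different entries. Summing over quarks gives an operator acting on $\chi_1$,

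$$
H_{\rm spin}\to\sum_{b>1}\left(u^{ij}_{\rm dir}+u^{ij}_{\rm ex}P_{1b}\right)s^is_b^j+u^{ij}_{\rm core}\sum_{1<a<b}s_a^is_b^j+\vec F_{*}\cdot\vec s+\vec F_{\rm core}\cdot\vec S_c .\tag{7}
$$

Here $P_{1b}$ exchanges spin and flavor, and, with $u=u(\vec r_{12})$,

$$
\begin{aligned}
u_{\rm dir}&=\langle\Psi_1-\Psi_3|u|\Psi_1-\Psi_4\rangle, &\vec F_*&=\langle\Psi_1-\Psi_2|\vec F_1|\Psi_1-\Psi_3\rangle,\\
u_{\rm ex}&=\langle\Psi_2-\Psi_3|u|\Psi_1-\Psi_4\rangle, &\vec F_{\rm core}&=\tfrac12\langle\Psi_2-\Psi_3|\vec F_1|\Psi_2-\Psi_3\rangle,\\
u_{\rm core}&=\tfrac12\langle\Psi_3-\Psi_4|u|\Psi_3-\Psi_4\rangle .
\end{aligned}\tag{8}
$$

No mean field approximation has been made in (7) and (8).

## III. Coefficients and mass spectrum

The results will involve three positive integrals,

$$
A=\frac{\langle\psi|V'/r|\psi\rangle}{4m^2},\qquad B=\frac{\langle\psi|\nabla^2V|\psi\rangle}{4m^2},\qquad B_0=\frac{\langle\phi|\nabla^2V|\phi\rangle}{4m^2},\tag{9}
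$$

where $\nabla^2V=4\pi\lambda\rho$. Each is a pure number times $m\lambda^4$. In Appendix A we prove, for the exact solution of (6), that

$$
\tfrac23A<B<\tfrac32A,\qquad B_0>3A.\tag{10}
$$

We start by evaluating (8) at large $N_c$, singling out quarks $1,\dots,4$. Then $\Psi_a-\Psi_b\to(\Phi_a-\Phi_b)\,\Omega$, where $\Phi_a$ has quark $a$ in $\psi$ and the other three in $\phi$. Since $\psi$ and $\phi$ are orthogonal,

$$
u_{\rm dir}\to\langle\psi\phi|u|\psi\phi\rangle,\qquad u_{\rm ex}\to\langle\phi\psi|u|\psi\phi\rangle,\qquad u_{\rm core}\to\langle\phi\phi|u|\phi\phi\rangle .
$$

The only angular average needed is $\hat n^i\hat n^j\to\frac13\delta^{ij}-\frac25l^{(2)ij}$, valid for $l=1$.

Averaging $u^{ij}$ over one quark in $\phi$ gives $(\delta_{ij}\nabla^2V-\partial_i\partial_jV)/(N_cm^2)$. The traceless part of $\partial_i\partial_jV$ is $(\nabla^2V-3V'/r)(\hat r^i\hat r^j-\frac13\delta^{ij})$. Hence

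$$
N_cu^{ij}_{\rm dir}\to\tfrac83B\,\delta^{ij}+\tfrac85(B-3A)\,l^{(2)ij},\qquad N_cu^{ij}_{\rm core}\to\tfrac83B_0\,\delta^{ij}.\tag{11}
$$

The exchange integral is the self-energy of the transition density $\phi\psi$, which is a pure $P$ wave in momentum space as well. The Fourier transform of $u^{ij}$ is $4\pi\lambda(\delta^{ij}-\hat k^i\hat k^j)/(N_cm^2)$ and does not depend on $|\vec k|$. By Parseval's theorem the radial integral is just $\int\rho|\psi|^2$, so no new quantity appears:

$$
N_cu^{ij}_{\rm ex}\to4B\,\langle\delta^{ij}-\hat k^i\hat k^j\rangle=\tfrac83B\,\delta^{ij}+\tfrac85B\,l^{(2)ij}.\tag{12}
$$

In $\vec F_*$ the spectators carry no current, and their Coulomb field gives $\vec F_*\to2A\,\vec l$.

The quantity $\vec F_{\rm core}$ needs more care, because it is a sum of $N_c-1$ terms and is required to order $1/N_c$. Take the spectators to be all quarks except 2 and 3. In the state $(\Psi_2-\Psi_3)/\sqrt2$, symmetry among the spectators gives

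$$
\vec F_{\rm core}=\langle\vec F_{12}+\vec F_{13}\rangle+\frac{\langle\vec W\rangle}{N_c-2},\qquad
\vec W=\frac{3\lambda}{2N_cm^2}\sum_{a<b}^{\rm spect}\frac{\vec r_{ab}\times(\vec p_a-\vec p_b)}{r_{ab}^3}.\tag{13}
$$

The operator $\vec W$ acts only on the internal coordinates of the spectators. Expanded around the mean field, it has terms of order $N_c$, $N_c^{1/2}$ and $1$, with zero, one and two fluctuation fields. The first vanishes by rotational invariance. The second vanishes because $\vec W$ is an axial vector, whereas a single fluctuation with $l=1$ has negative parity. Thus $\vec W=O(1)$, and its expectation value tends to that in $\Omega$, which is zero. Core polarization therefore does not contribute at this order.

The first term of (13) reduces to $\langle\phi\psi|\vec F_{12}|\phi\psi\rangle$, in which only the $-2\vec p_2$ piece survives. We obtain

$$
\vec F_*\to2A\,\vec l,\qquad N_c\vec F_{\rm core}\to4A\,\vec l .\tag{14}
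$$

It remains to write the exchange operators in the basis (1). The tensor force acts only on spin triplets. There $P_{1b}$ equals the flavor exchange $\frac12+2\,t\cdot t_b$, so

$$
\sum_b l^{(2)ij}s^is_b^jP_{1b}=\tfrac12\,l^{(2)}sS_c+2\,l^{(2)}gG_c=N_c\left(\tfrac12\mathcal O_8+\tfrac23\mathcal O_3\right).\tag{15}
$$

For the scalar part we use $s\cdot s_b=\frac12P^{\rm spin}_{1b}-\frac14$ and $\sum_bP_{1b}\chi_1=-\chi_1$, which give

$$
\sum_b s\cdot s_b\,P_{1b}=\tfrac14N_c+t\cdot I_c .\tag{16}
$$

The scalar parts of $u_{\rm dir}$ and $u_{\rm ex}$ are equal. Apart from a constant they multiply

$$
s\cdot S_c+t\cdot I_c=\tfrac12\left[S(S+1)+I(I+1)\right]-S_c(S_c+1)-\tfrac34 ,\tag{17}
$$

where $S$ is the total quark spin and we used $I_c=S_c$. For $S=I\pm1$ the core has $S_c=\frac12(S+I)$. For $S=I$ it has $S_c=S+\frac12$ with probability $S(N_c+2S+2)/[N_c(2S+1)]$, and $S_c=S-\frac12$ otherwise [5]. It follows that

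$$
\langle s\cdot S_c+t\cdot I_c\rangle=-\tfrac12-\frac{2S(S+1)}{N_c}\,\delta_{SI}.\tag{18}
$$

The contact force between the excited quark and the core thus causes no splitting before order $1/N_c^2$.

Collecting (7) and (11)–(18), and absorbing constants into $C_1$, we find

$$
\boxed{\begin{gathered}C_2=2A,\qquad C_3=\tfrac{16}{15}B,\qquad C_4=0,\qquad C_5=4A,\\ C_6=\tfrac43B_0,\qquad C_7=0,\qquad C_8=\tfrac{12}5(B-2A).\end{gathered}}\tag{19}
$$

Inserting these values into (2) gives the tower spacings

$$
M_1-M_0=A+B,\qquad M_2-M_1=2A-\tfrac25B .\tag{20}
$$

Both are positive by (10), and their ratio decreases with $B/A$. Therefore

$$
\boxed{M_0<M_1<M_2,\qquad \frac{14}{25}<\frac{M_2-M_1}{M_1-M_0}<\frac{26}{25}.}\tag{21}
$$

This is assignment #2. The lighter $J=\frac12$ nucleon belongs to $T=0$, and the lighter $J=\frac32$ nucleon to $T=1$. For comparison, at $N_c=2$ the isoscalar members of the multiplet are Coulombic $^3P_J$ states with $J=T$. They have the same ordering and the positronium ratio $4/5$, which is the midpoint of the interval (21).

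The bounds also give $\frac{16}{45}<C_3/C_2<\frac45$. Gluon exchange is flavor blind, but it generates $\mathcal O_3$ at leading order through the quark exchange term (15). Without this term the ratio in (21) would be 2. There is no conflict with the matching of [10] at $N_c=3$, where $\mathcal O_3$ can be traded for $\mathcal O_8$ and $l^{(2)}S_cS_c$. However, a nonzero $C_3$ is not by itself evidence for flavor-dependent forces.

We turn to the $1/N_c$ corrections. The ground state baryons have the same contact integral as the core, so $M_\Delta-M_N=4B_0/N_c$. Eliminating $A$, $B$ and $B_0$ from (19) gives five relations,

$$
C_4=C_7=0,\qquad C_5=2C_2,\qquad C_8=\tfrac94C_3-\tfrac{12}5C_2,\qquad C_6=\tfrac13N_c(M_\Delta-M_N).\tag{22}
$$

The first uses only the flavor independence of the force, and constraints of that kind are familiar from [9–11]. Together the relations fix every subleading coefficient, so the continuous ambiguities of [6] are absent.

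To obtain the $N^*$ spectrum we expand the matrix elements of [5] to order $1/N_c$. The mixing angles are defined by writing the lighter state of each spin as $\cos\theta\,N_J+\sin\theta\,N'_J$ and the heavier one as $-\sin\theta\,N_J+\cos\theta\,N_J'$. Here $N_J$ and $N_J'$ have quark spin $\frac12$ and $\frac32$. For assignment #2 the leading values are $\tan\theta_{N1}=\sqrt2$ and $\tan\theta_{N3}=\sqrt5$. The subleading matrix elements in this basis are listed in Table 2.

| | $\mathcal O_2$ | $\mathcal O_3$ | $\mathcal O_5$ | $\mathcal O_6$ | $\mathcal O_8$ |
|---|---|---|---|---|---|
| $T=1$: $J=\frac32$ minus $J=\frac12$ | $-\frac32$ | $0$ | $\frac34$ | $\frac34$ | $-\frac58$ |
| $T=2$: $J=\frac52$ minus $J=\frac32$ | $0$ | $0$ | $\frac54$ | $\frac54$ | $\frac5{24}$ |
| $J=\frac12$: off-diagonal, divided by $\sqrt2$ | $-\frac14$ | $0$ | $-\frac12$ | $\frac12$ | $\frac5{24}$ |
| $J=\frac32$: off-diagonal, divided by $\sqrt5$ | $\frac14$ | $0$ | $-\frac14$ | $\frac14$ | $-\frac1{12}$ |

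*Table 2. Coefficients of $1/N_c$ in the $I=\frac12$ matrix elements, in the tower basis.*

Let $\delta_T$ be the splitting of the nucleon doublet in tower $T$, higher spin minus lower spin. To first order in $1/N_c$,

$$
\delta_1=\frac{B_0+3A-\frac32B}{N_c},\qquad \delta_2=\frac{\frac53B_0+4A+\frac12B}{N_c},\tag{23}
$$

$$
\theta_{N1}=\arctan\sqrt2-\frac{\sqrt2}{N_c}\,\frac{4B_0-21A+3B}{6(A+B)},\qquad
\theta_{N3}=\arctan\sqrt5-\frac{\sqrt5}{N_c}\,\frac{10B_0-3A-6B}{12(5A-B)}.\tag{24}
$$

By (10), the higher spin is heavier in both doublets, and the correction to $\theta_{N3}$ is negative. Moreover,

$$
\lim_{N_c\to\infty}\frac{N_c\,\delta_2}{M_2-M_1}>\frac{9A+\frac12B}{2A-\frac25B}>\frac{70}{13}.\tag{25}
$$

For $N_c\le5$ the first order splitting of the $T=2$ doublet thus exceeds the leading order distance between the $T=1$ and $T=2$ towers. Even in this weakly coupled theory, near degeneracies at $N_c=3$ are not a reliable guide to the assignment.

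Finally, the leading order result can be checked and extended in the hedgehog picture [17]. Every core quark is placed in the spinor $|0\rangle$ annihilated by $\vec s+\vec t$. The excited quark lies in the orthogonal triplet $|i\rangle=2s^i|0\rangle$, on which $\vec s$ acts as half of a unit spin. Since $\langle0|\vec s\,|0\rangle=0$, only the exchange term and $\vec F_*$ survive in (7):

$$
H_{\rm spin}\to2A\,l\cdot s+B\,\langle\delta^{ij}-\hat k^i\hat k^j\rangle\,|i\rangle\langle j| .\tag{26}
$$

This holds for any excited orbital with $l\ge1$, with $A$ and $B$ evaluated in that orbital. The second term measures the transverse fraction of a vector spherical harmonic. That fraction is $\frac{l-1}{2l-1}$, $1$ and $\frac{l+2}{2l+3}$ for $T=l-1$, $l$ and $l+1$. Hence

$$
M_l-M_{l-1}=l\left(A+\frac B{2l-1}\right),\qquad M_{l+1}-M_l=(l+1)\left(A-\frac B{2l+3}\right),\tag{27}
$$

which reproduces (20) without using (2).

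Because $\rho$ decreases with $r$, we have $0<\nabla^2V<3V'/r$, so $0<B<3A$ in every orbital. The tower masses therefore increase with $T$ in every such multiplet that is not accidentally degenerate with another one.

A third degenerate flavor adds two towers $T=\frac12,\frac32$ to the $L=1$ multiplet [18]. In them the excited quark carries the third flavor in the hedgehog frame, and the second term of (26) vanishes. This gives $M_{1/2}=M_0$ and $M_{3/2}=M_0+3A$.

## IV. Conclusions

We have calculated the spin-dependent coefficients of the $L=1$ baryon mass operator in QCD with heavy quarks, for all operators contributing through $O(1/N_c)$. The inputs are the Breit–Fermi interaction and the large $N_c$ mean field expansion. No model wave function or fit is involved. Of the four assignments of [6] only #2 is realized, the ratio of tower spacings is confined to the interval (21), and the subleading coefficients follow from (22).

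The calculation does not settle the assignment for light quarks. The observed masses suggest #1 at leading order, while the $1/N_c$ analysis favors #3 [6]. If either is correct, and the tower masses vary continuously with $m$, two towers must cross at an intermediate quark mass. Reaching #3 requires only that $C_2$ fall below $\frac38C_3$. This is plausible, since Thomas precession in a confining potential opposes the Coulomb spin-orbit force [19], but it lies outside our approximation.

Lattice simulations at several values of $N_c$ and $m$ could test (21)–(23) and locate the crossing. Even values of $N_c$ are convenient, since each tower then has one isoscalar state, with $J=T$, and these states do not mix with each other.

## Appendix A: Inequalities

We prove (10), in units $m=\lambda=1$. Write $\psi=rf_1(r)Y_{1m}$ with $f_1>0$, and set $f_0=\phi$. The functions $y_l=-f_l'/f_l$ are smooth and odd in $r$, tend to $\sqrt{-2\epsilon_l}$ at infinity, and satisfy

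$$
y_l'=y_l^2-\frac{2(l+1)}r\,y_l+2(\epsilon_l-V).\tag{A1}
$$

In particular $y_l'\to0$ at infinity. We abbreviate $y=y_0$, $p=y'$, $w=y/r$ and $n=\nabla^2V=4\pi\rho$. Since $n>0$, the function $r^2V'$ is positive and increasing.

We first establish four properties for $r>0$. The first two are of the type used by Baumgartner, Grosse and Martin to order quarkonium levels [20].

**(i) $y$ is strictly increasing.** Define

$$
Z=\phi'^2+2(\epsilon_0-V)\phi^2=\phi^2(p+2w).
$$

This function vanishes at infinity, and $Z'=-4\phi'^2/r-2V'\phi^2<0$. So $p+2w>0$, and in particular $p(0)=w(0)>0$. Applying the Laplacian to (A1) gives

$$
p''+\left(\frac4r-2y\right)p'=2p(p+2w)-2n .\tag{A2}
$$

If $p\le0$ somewhere, then $p$ has a nonpositive interior minimum. There the left side of (A2) is nonnegative and the right side is negative, a contradiction.

It follows that $y>0$, so $n$ is strictly decreasing. Since $3V'/r$ is the average of $n$ over a ball of radius $r$, we also have $(V'/r)'=(n-3V'/r)/r<0$.

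**(ii) $w$ is strictly decreasing.** Differentiating (A1) gives

$$
(r^4w')'=2r^3(yy'-V').\tag{A3}
$$

Divide by $r^4$ and differentiate again. With $v=w'$,

$$
v''+\left(\frac4r-2y\right)v'=\left(\frac4{r^2}+6w\right)v+2rv^2-2\left(\frac{V'}r\right)'.\tag{A4}
$$

The function $v$ vanishes at zero and at infinity. If $v\ge0$ somewhere, it has a nonnegative interior maximum. There the left side is nonpositive and the right side is positive, a contradiction.

**(iii) $\frac12y<y_1<y$.** For a constant $a>0$, let $\mu=r^4f_1\phi^a$. Equation (A1) gives

$$
[\mu\,(y_1-ay)]'=\mu\,G_a,\qquad G_a=-a(1-a)y^2-2aw-2(1-a)V+2\epsilon_1-2a\epsilon_0 .\tag{A5}
$$

The bracket vanishes at zero and at infinity. If $G_a$ is strictly monotonic, it therefore changes sign exactly once. The bracket is then negative for increasing $G_a$ and positive for decreasing $G_a$.

For $a=1$ we have $G_1'=-2w'>0$, so $y_1<y$. For $a=\frac12$ we have $G'_{1/2}=-\frac12yy'-w'-V'$. By (A3), property (i), and the growth of $r^2V'$,

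$$
-r^4w'<2\int_0^rdx\,x\,[x^2V'(x)]<r^4V'(r).
$$

So $G'_{1/2}<0$, and $y_1>\frac12y$.

**(iv) $ry''\le y'$.** This property is used only in Appendix B. Let $\gamma=rp'/p$, so that $\gamma(0)=0$. Equation (A2) becomes

$$
r\gamma'=-\gamma^2-3\gamma+2ry(\gamma+2)+2r^2p-2r^2n/p .
$$

At any point where $\gamma=1$ it reads $\gamma'=yQ$, with

$$
Q=6-\frac4{ry}+\frac{2p}w-\frac{2n}{(p/r)\,y}.\tag{A6}
$$

Suppose that $\gamma>1$ on a maximal interval $(r_1,r_2)$. There $p/r$ increases, so $r_2$ is finite because $p\to0$. By (i) and (ii), every nonconstant term of $Q$ increases on this interval. But $\gamma'(r_1)\ge0\ge\gamma'(r_2)$ requires $Q(r_1)\ge0\ge Q(r_2)$, a contradiction.

We now turn to the integrals. With $\sigma=f_1^2$, Gauss's law gives

$$
A=\pi\int_0^\infty dr\int_r^\infty dr'\,r^2r'\rho(r)\sigma(r'),\qquad B=\pi\int_0^\infty dx\,x^4\rho(x)\sigma(x).\tag{A7}
$$

For $r<x<r'$, define

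$$
E\equiv\ln\frac{\rho(r)\sigma(r')}{\rho(x)\sigma(x)}=2\int_r^xy-2\int_x^{r'}y_1 .\tag{A8}
$$

First choose $x=\frac13(2r+r')$. By (i) and (iii),

$$
E<2y(x)(x-r)-y(x)(r'-x)=0 .
$$

Changing variables from $r'$ to $x$ in (A7),

$$
A<\pi\int_0^\infty dx\,\rho\sigma\int_0^x3\,dr\,r^2(3x-2r)=\tfrac32B .\tag{A9}
$$

Next choose $x^2=\frac12(r^2+r'^2)$. By (ii) and (iii),

$$
E>w(x)(x^2-r^2)-w(x)(r'^2-x^2)=0 .
$$

Since $r'dr'=2x\,dx$ at fixed $r$,

$$
A>\pi\int_0^\infty dx\,2x\,\rho\sigma\int_0^xdr\,r^2=\tfrac23B .\tag{A10}
$$

The two bounds would be saturated by Coulomb and oscillator orbitals, respectively.

For the last inequality, let a bar denote the average with weight $r^4\rho\,dr$. Integration by parts gives $4B_0=2\langle\phi|yV'|\phi\rangle$ and $2\langle\phi|ry|\phi\rangle=3$. With $U=V'/r$,

$$
4B_0=3\,\frac{\overline{wU}}{\overline w},\qquad 4A=\frac{\overline{(\sigma/\rho)\,U}}{\overline{\sigma/\rho}} .\tag{A11}
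$$

Both $w$ and $U$ decrease, while $\sigma/\rho$ increases by (iii). Chebyshev's integral inequality gives $4B_0>3\overline U>12A$. This completes the proof of (10).

## Appendix B: Configuration mixing

At large $N_c$ the excitation energies of $H_0$ are sums of two kinds of quanta. A quark whose spin-flavor state is orthogonal to that of the core contributes an eigenvalue of $D=h-\epsilon_0$. A vibration of the core contributes a frequency $\omega$ of the linearized Hartree equation. The values of $\omega^2$ form the spectrum of

$$
D^{1/2}(D-2X)D^{1/2},\qquad X(\vec x,\vec y)=\frac{\phi(\vec x)\phi(\vec y)}{|\vec x-\vec y|}.\tag{B1}
$$

The same equations describe the normal modes of a boson star [21]. The only zero modes are the phase and the translations [22], and these are not internal excitations.

A negative parity state contains at least one quantum of odd $l$. The lowest such quantum of the first kind is $\psi$, with energy $\delta=\epsilon_1-\epsilon_0$. It therefore suffices to show that every vibration of odd $l$ has $\omega>\delta$. In partial wave $l$ we write $D_l$ and $X_l$. The kernel of $X_l$ is positive:

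$$
X_l(r,r')=\frac{4\pi}{2l+1}\,\phi(r)\phi(r')\,\frac{r_<^l}{r_>^{l+1}} .
$$

For $l=1$, differentiating (6) shows that $\eta=-\phi'=y\phi>0$ satisfies $D_1\eta=2X_1\eta=V'\phi$. The Schur test for positive kernels then gives $2X_1\le V'/y$. On reduced radial functions,

$$
D_1-2X_1\ \ge\ D_1-\frac{V'}y=\tfrac12\mathcal A^\dagger\mathcal A,\qquad \mathcal A=\frac d{dr}-(\ln r\eta)'.\tag{B2}
$$

The nonzero spectrum of $\frac12\mathcal A^\dagger\mathcal A$ is that of $\frac12\mathcal A\mathcal A^\dagger=\frac12\mathcal A^\dagger\mathcal A-(\ln r\eta)''$. From (A1), $V'=yy'-w'-\frac12y''$, and so

$$
\tfrac12\mathcal A\mathcal A^\dagger=D_1+\frac{y'^2}{y^2}+\frac{2y'-ry''}{2ry}.\tag{B3}
$$

The added potential is strictly positive by (i) and (iv). Hence $D_1-2X_1\ge\delta'$ on functions orthogonal to $\eta$, for some $\delta'>\delta$. Since $D_1\ge\delta$, the min-max principle applied to (B1) gives $\omega^2\ge\delta'\delta>\delta^2$ for every $l=1$ mode other than the translation.

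For $l\ge3$, the kernel of $X_l$ is at most $\frac37$ of that of $X_1$. Together with (B2) this gives $2X_l\le\frac37V'/y\le\frac37D_l$. Therefore $\omega\ge\frac2{\sqrt7}(\epsilon_l-\epsilon_0)$, where $\epsilon_l$ is the lowest eigenvalue of $h$ in that wave.

Let $K$ be the kinetic energy of $\phi$. By the virial theorem the Hartree energy per quark is $-K$, and $\epsilon_0=-3K$. A Gaussian trial orbital gives $K\ge1/(6\pi)$. The bound $V\ge-1/r$ gives $\epsilon_l\ge-1/32$. Thus $\epsilon_l-\epsilon_0>2K$, and $\omega>4K/\sqrt7$.

On the other hand, the trial function $\vec x\phi$ and the uncertainty relation give

$$
\delta\le\frac{3}{2\langle\phi|r^2|\phi\rangle}\le\frac43K .
$$

Since $\sqrt7<3$, we again have $\omega>\delta$. The multiplet of Sec. II is therefore the lowest negative parity level at large $N_c$, and it is isolated.
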